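\documentclass[twoside,11pt]{article}

\usepackage{amsmath,amssymb}

\renewcommand{\k}{\Bbbk}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Oq}{{\mathcal O}_q}
\newcommand{\I}{{\mathcal I}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill \rule{1.5mm}{1.5mm}\medskip}
\newcommand{\proof}{\noindent {\it Proof: $\;$}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newtheorem{subtheorem}{Theorem}[subsection]
\newtheorem{subproposition}[subtheorem]{Proposition}
\newtheorem{subdefinition}[subtheorem]{Definition}
\newtheorem{sublemma}[subtheorem]{Lemma}
\newtheorem{subcorollary}[subtheorem]{Corollary}

\begin{document}

\title{{\vspace{-1.5cm} \bf Leading terms and the normality of\\
quantum Schubert varieties in the grassmannian.}}
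\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lenagan and Rigal that quantum
Schubert varieties in the grassmannian are domains and maximal orders, over
any field and for any nonzero parameter. Each of these rings embeds in the
quotient of quantum matrices by a staircase of generators. Its leading
exponents there are the lattice points of a cone, and this forces the maximal
order property. We also recover the AS-Cohen-Macaulay property, the
AS-Gorenstein criterion and the normality of quantum determinantal rings.
\end{abstract}

\section*{Introduction.}

The quantum grassmannian $\Oq(G_{m,n}(\k))$ is the algebra generated by the
maximal minors of a generic $m\times n$ quantum matrix. Setting to zero the
minors which do not lie above a fixed minor $\gamma$ gives the quantum
Schubert variety $\Oq(G_{m,n}(\k))_\gamma$ of Lakshmibai and Reshetikhin
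[LakRe]. The main theorem of Lenagan and Rigal in [LenRi(2)] is that this ring
is a domain and a maximal order. They combine it with the AS-Cohen-Macaulay
property, obtained in [LenRi(1)], to decide when the ring is AS-Gorenstein, and
they use it to show that quantum determinantal rings are maximal orders. We
reprove all of these statements in their original generality.

We know of two earlier routes to the main theorem. That of [LenRi(2)] starts
from the theory of quantum graded algebras with a straightening law, built in
[LenRi(1)]. By means of Muir's law, Pl\"ucker relations and Gelfand-Kirillov
dimension, it identifies the localisation at $\gamma$ with a skew Laurent
extension of a ladder algebra. It then appeals to theorems on maximal orders
for Ore extensions and for descent from a localisation. The second route is due
to Rigal and Zadunaisky [RZ(1)], and is the closest to ours. They refine the
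straightening and commutation laws so as to degenerate the ring to a twisted
semigroup algebra. They prove in [RZ(2)] that such an algebra is a maximal
order when the semigroup is normal, and a lifting theorem for filtered rings
completes the argument. For other flag varieties, with $q$ not a root of
unity, see [RZ(3)].

Our proof needs no commutation law between minors, no dimension theory and no
earlier theorem on maximal orders. Set to zero the entries $X_{ij}$ of the
generic matrix with $j<\gamma_i$. In the resulting algebra leading exponents
add under multiplication, and the standard monomials which survive have
distinct leading exponents. So the Schubert variety embeds in it, and is a
domain. The exponents which occur are cut out by homogeneous linear
inequalities. If all the powers of a fraction $x$ have a common denominator,
then the exponent of $x$ must satisfy these inequalities. Subtracting leading
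terms then shows that the ring is a maximal order. Apart from Dickson's lemma
and the existence of Ore fractions, this argument takes for granted only the
monomial basis of quantum matrices.

The ingredients have well-known ancestors. Staircase matrices are Hodge's
generic points of Schubert varieties, see [BV]. Their combination with diagonal
leading terms is standard for $q=1$, see [MS; Chapter 14] and [SS], as is the
passage of normality from an initial algebra to the algebra itself [CHV]. For
noncommutative relatives of the last step, see [VV], [RZ(2)] and
[HLY; Theorem 8.6]. The Pl\"ucker relations and the standard basis of the
quantum grassmannian are also known, see [TT] and [KLR]; we include their
proofs. Our contribution is to carry out the leading term argument directly in
the quantum ring, where it replaces the machinery described above.\\

Section \ref{sec-def} fixes notation and proves the one fact about products of
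minors that we need. Section \ref{sec-lead} introduces leading terms and gives
a criterion for an algebra to be a maximal order. The main theorem is Corollary
\ref{main}. The rest of Section \ref{sec-schubert} treats the homological
properties, with the help of general results of Artin, J\o rgensen, Stanley and
Zhang. Section \ref{sec-det} applies the criterion to determinantal rings,
including the generalised ones of [LenRi(3)].\\

Let $A$ be a noetherian domain with division ring of fractions $Q$. It is a
{\em maximal order} if the only ring $T$ with $A\subseteq T\subseteq Q$ and
$yTz\subseteq A$ for some nonzero $y,z\in Q$ is $A$ itself. Following
[LenRi(2)], we then call $A$ a {\em normal domain}. The field $\k$ and the
scalar $q\in\k^\ast$ are arbitrary.

\section{Basic definitions and relations.}\label{sec-def}

Fix integers $1\le m\le n$. The algebra $R=\Oq(M_{m,n}(\k))$ has generators
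$X_{ij}$, with $1\le i\le m$ and $1\le j\le n$. Its relations are, for $i<k$
and $j<l$,
\[
\begin{array}{ll}
X_{ij}X_{il}=qX_{il}X_{ij},\qquad & X_{ij}X_{kj}=qX_{kj}X_{ij},\\[2pt]
X_{il}X_{kj}=X_{kj}X_{il}, & X_{ij}X_{kl}-X_{kl}X_{ij}=(q-q^{-1})X_{il}X_{kj}.
\end{array}
\]
List the positions $(i,j)$ row by row, from left to right. The {\em ordered
monomials} $X^a=X_{11}^{a_{11}}X_{12}^{a_{12}}\cdots X_{mn}^{a_{mn}}$, for
$a\in\N^{m\times n}$, form a basis of $R$, see [PW; \S 3.5].

The quantum minor with rows $I=\{i_1<\dots<i_t\}$ and columns
$J=\{j_1<\dots<j_t\}$ is
\begin{equation}\label{minor}
[I|J]=\sum_{\sigma\in{\mathfrak S}_t}(-q)^{\ell(\sigma)}
X_{i_{\sigma(1)}j_1}\cdots X_{i_{\sigma(t)}j_t}
=\sum_{\sigma\in{\mathfrak S}_t}(-q)^{\ell(\sigma)}
X_{i_1j_{\sigma(1)}}\cdots X_{i_tj_{\sigma(t)}},
\end{equation}
and $[\emptyset|\emptyset]=1$. The two sums agree because sorting a term of the
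first by rows only interchanges commuting letters.

An {\em index set} is a subset $I=\{i_1<\dots<i_m\}$ of $\{1,\dots,n\}$. Index
sets form a poset $\Pi_{m,n}$, in which $I\le J$ means that $i_s\le j_s$ for
all $s$. Put $[I]=[\{1,\dots,m\}|I]$. These minors generate the subalgebra
$G=\Oq(G_{m,n}(\k))$ of $R$, which we grade by giving each of them degree one.
A {\em standard monomial} is a product $[I_1]\cdots[I_d]$ with $d\ge0$ and
$I_1\le\dots\le I_d$.

\begin{definition} --
For $\gamma=\{\gamma_1<\dots<\gamma_m\}\in\Pi_{m,n}$, let $P_\gamma$ be the
ideal of $G$ generated by the $[I]$ with $I\not\ge\gamma$. The quantum Schubert
variety of $\gamma$ is $A_\gamma=\Oq(G_{m,n}(\k))_\gamma=G/P_\gamma$.
\end{definition}

\begin{proposition} -- \label{span}
The standard monomials span $G$.
\end{proposition}

\proof Let $\Lambda_p$ be the quantum exterior algebra on $e_1,\dots,e_p$, with
relations $e_i^2=0$ and $e_ke_i=-qe_ie_k$ for $i<k$. The increasing products
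$e_U$, for $U\subseteq\{1,\dots,p\}$, form a basis. We have
$e_Ue_V=\eps(U,V)e_{U\cup V}$, where $\eps(U,V)$ is zero if $U$ meets $V$ and
is a power of $-q$ otherwise. Put
\[
\xi_j=\sum_i e_i\otimes X_{ij}\in\Lambda_m\otimes R,\qquad
\eta_i=\sum_j e_j\otimes X_{ij}\in\Lambda_n\otimes R .
\]
For $j<l$ and $i<k$, the coefficients of $e_ie_k$ in $\xi_j^2$ and in
$\xi_l\xi_j+q\xi_j\xi_l$ vanish by the relations of $R$. So the $\xi_j$ obey
the same relations as the $e_j$, and by symmetry so do the $\eta_i$. By
(\ref{minor}), their increasing products are $\xi_J=\sum_Ue_U\otimes[U|J]$ and
$\eta_U=\sum_Je_J\otimes[U|J]$.

If $|J|+|L|=m$, the identity $\xi_J\xi_L=\eps(J,L)\xi_{J\cup L}$ reads
\begin{equation}\label{laplace}
\eps(J,L)[J\cup L]=\sum_{U\sqcup V=\{1,\dots,m\}}\eps(U,V)[U|J][V|L].
\end{equation}
Here and below, sums run over subsets of the sizes for which the minors make
sense, and terms with $\eps=0$ are read as zero. Two sets of rows $V,W$ with
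$|V|+|W|=m+1$ must meet, so $\eta_V\eta_W=0$. For any set $K$ of $m+1$ columns,
the coefficient of $e_K$ gives
\begin{equation}\label{vanish}
\sum_{K'\sqcup K''=K}\eps(K',K'')[V|K'][W|K'']=0 .
\end{equation}

Now let $I\not\le J$ be index sets, say with $i_r>j_r$. Put
\[
I_0=\{i_1,\dots,i_{r-1}\},\quad K=\{j_1<\dots<j_r<i_r<\dots<i_m\},\quad
J_0=\{j_{r+1},\dots,j_m\}.
\]
We claim that
\[
\sum_{K'\sqcup K''=K}\eps(K',K'')\;\eps(I_0,K')[I_0\cup K']\;
\eps(K'',J_0)[K''\cup J_0]=0 .
\]
Indeed, expanding both minors by (\ref{laplace}) turns the sum into a linear
combination of terms $[U|I_0]\,\Sigma\,[W'|J_0]$, in which $\Sigma$ is a sum of
the form (\ref{vanish}).

The term with $K'=\{i_r,\dots,i_m\}$ is a nonzero multiple of $[I][J]$. Every
other choice of $K'$ has a smaller sum of entries. Writing $s(I)$ for the sum
of the entries of $I$, we see that $[I][J]$ is a linear combination of products
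$[I'][J']$ with $s(I')<s(I)$. Hence every product $[I_1]\cdots[I_d]$ is a
linear combination of standard monomials, by lexicographic induction on
$(s(I_1),\dots,s(I_d))$.\qed

\section{Algebras with leading terms.}\label{sec-lead}

We order $\Z^N$ lexicographically: $a>b$ if the first nonzero entry of $a-b$ is
positive. For $\Z^{m\times n}$, the entries are read row by row as above.

\subsection{Quantum matrices modulo a staircase.}\label{subsec-stair}

Fix $\gamma\in\Pi_{m,n}$. The {\em staircase} is the set of generators $X_{ij}$
with $j<\gamma_i$. Let $R_\gamma$ be the quotient of $R$ by the ideal which
they generate. For instance, when $(m,n)=(3,6)$ and $\gamma=\{1,3,5\}$, the
generic matrix becomes
\[
\left(\begin{array}{cccccc}
X_{11}&X_{12}&X_{13}&X_{14}&X_{15}&X_{16}\\
0&0&X_{23}&X_{24}&X_{25}&X_{26}\\
0&0&0&0&X_{35}&X_{36}
\end{array}\right).
\]

\begin{sublemma} -- \label{stair}
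The ordered monomials with no letter in the staircase form a basis of
$R_\gamma$. For $0\ne x\in R_\gamma$, let $v(x)$ be the largest exponent of a
basis monomial occurring in $x$. Then $R_\gamma$ is a domain and
$v(xy)=v(x)+v(y)$ for all nonzero $x,y$.
\end{sublemma}

\proof The exponent of a word in the generators is the matrix counting the
occurrences of each letter. To put a word in order, one replaces two adjacent
letters which are out of order by a power of $q$ times the reversed pair. An
extra term arises only for a pair $X_{kl}X_{ij}$ with $i<k$ and $j<l$, and it
has $X_{il}X_{kj}$ in place of that pair. The main term has the same exponent
and fewer inversions, and the extra term has a smaller exponent. Since
$\N^{m\times n}$ is well ordered, the process ends. It shows that
\[
X^aX^b\in\k^\ast X^{a+b}+\sum_{c<a+b}\k X^c .
\]
Moreover, if $X_{ij}$ or $X_{kl}$ is in the staircase then so is $X_{kj}$,
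because $j<l$ and $\gamma_i<\gamma_k$. So a word with a letter in the staircase
only produces words of the same kind. The kernel of $R\to R_\gamma$ is
therefore spanned by the ordered monomials with a letter in the staircase. This
gives the basis, and the displayed formula gives the rest.\qed

For an index set $I$, let $D(I)$ be the $m\times n$ matrix with ones in the
positions $(s,i_s)$ and zeros elsewhere.

\begin{sublemma} -- \label{diagonal}
The image of $[I]$ in $R_\gamma$ is zero if $I\not\ge\gamma$. If $I\ge\gamma$,
it is nonzero and has leading exponent $D(I)$.
\end{sublemma}

\proof The second sum in (\ref{minor}) writes $[I]$ in terms of distinct
ordered monomials. The largest is $X^{D(I)}$, which avoids the staircase if
$I\ge\gamma$. Suppose instead that $i_s<\gamma_s$ for some $s$. In each
monomial the columns $i_1,\dots,i_s$ occupy $s$ different rows, so one of them
is in a row $r\ge s$. That letter is in the staircase, since
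$i_s<\gamma_s\le\gamma_r$.\qed

\subsection{Leading terms and maximal orders.}\label{subsec-crit}

\begin{subdefinition} --
A leading term map on a $\k$-algebra $A$ which is a domain is a map
$v:A\setminus\{0\}\to\Z^N$ with the following properties.\\
(1) $v(xy)=v(x)+v(y)$.\\
(2) If $v(x)=v(y)$, there is $c\in\k$ such that $x=cy$ or $v(x-cy)<v(x)$.\\
A cone is a subset of $\Z^N$ defined by finitely many inequalities
$f_1\ge0,\dots,f_r\ge0$, where the $f_i$ are linear forms with integer
coefficients.
\end{subdefinition}

For a subspace $V$, we abbreviate $v(V\setminus\{0\})$ to $v(V)$. The map of
Lemma \ref{stair} is a leading term map, and such maps restrict to subalgebras.
If $A$ has an Ore division ring of fractions $Q$, then $v$ extends to a leading
term map on $Q$. Indeed, by (1) it extends to a group homomorphism
$Q^\ast\to\Z^N$, and (2) follows on writing $x$ and $y$ over a common
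denominator.

\begin{subproposition} -- \label{criterion}
Let $A$ be a domain with a leading term map $v$. Suppose that $S=v(A)$ is a
cone whose elements are all lexicographically nonnegative. Then $A$ is
noetherian and is a maximal order.
\end{subproposition}

\proof Let $f_1,\dots,f_r$ define $S$. By Dickson's lemma, any subset of $\N^r$
has finitely many minimal elements for the product order. Applying this through
$(f_1,\dots,f_r)$, we find that every nonempty $E\subseteq S$ has a finite
subset $E_0$ with $E\subseteq E_0+S$. The least element of $E_0$ is then least
in $E$, so $S$ is well ordered. Hence, for subspaces $V\subseteq W$ of any
algebra to which $v$ extends as a leading term map,
\begin{equation}\label{subduct}
v(W)=v(V)\subseteq S\quad\Longrightarrow\quad V=W .
\end{equation}
Otherwise, take $x\in W\setminus V$ with $v(x)$ least, and $y\in V$ with
$v(y)=v(x)$. By (2), some $x-cy\in W\setminus V$ has a smaller value, a
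contradiction.

Let $W$ be a nonzero left ideal of $A$. Choose finitely many $x_i\in W$ such
that the sets $v(x_i)+S$ cover $v(W)$. Then $W=\sum Ax_i$, by (\ref{subduct}).
Right ideals are treated in the same way. So $A$ is noetherian, and $v$ extends
to its division ring of fractions $Q$.

Let $T$ be a ring with $A\subseteq T\subseteq Q$ and $yTz\subseteq A$, where
$y,z\ne0$. If $0\ne x\in T$, then $yx^pz\in A$ for every $p\in\N$, so that
\[
f_i(v(yz))+p\,f_i(v(x))\ge0\qquad\mbox{for all $i$ and all $p$.}
\]
This forces $f_i(v(x))\ge0$ for all $i$. Thus $v(T)=S$, and $T=A$ by
(\ref{subduct}).\qed

\section{Quantum Schubert varieties.}\label{sec-schubert}

Fix $\gamma\in\Pi_{m,n}$. A standard monomial is {\em $\gamma$-standard} if all
its factors are $\ge\gamma$.

\subsection{The normal domain property.}\label{subsec-normal}

Let $S_\gamma$ be the cone of matrices $a\in\Z^{m\times n}$ such that:\\
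(a) all entries are nonnegative, and $a_{ij}=0$ for $j<\gamma_i$;\\
(b) all rows have the same sum;\\
(c) $a_{i+1,1}+\dots+a_{i+1,j}\le a_{i1}+\dots+a_{i,j-1}$ for $1\le i<m$ and
$1\le j\le n$.

\begin{sublemma} -- \label{tableaux}
The map $(I_1,\dots,I_d)\mapsto D(I_1)+\dots+D(I_d)$ is a bijection from the
sequences $\gamma\le I_1\le\dots\le I_d$, with $d\ge0$, onto $S_\gamma$.
\end{sublemma}

\proof Matrices satisfying (a) and (b), with row sums $d$, correspond
bijectively to $m\times d$ arrays $(t_{ik})$ with weakly increasing rows and
$\gamma_i\le t_{ik}\le n$: let $a_{ij}$ count the occurrences of $j$ in row
$i$. Condition (c) says that row $i+1$ has no more entries $\le j$ than row $i$
has entries $<j$. This holds if $t_{ik}<t_{i+1,k}$ for all $k$, and the
converse follows by taking $j=t_{i+1,k}$. So (c) holds exactly when the columns
of the array are index sets $I_1,\dots,I_d$.\qed

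\begin{subtheorem} -- \label{embedding}
The natural map $G\to R_\gamma$ induces an embedding of $A_\gamma$ in
$R_\gamma$. The $\gamma$-standard monomials form a basis of $A_\gamma$, and
$v(A_\gamma)=S_\gamma$.
\end{subtheorem}

\proof The map kills $P_\gamma$, by Lemma \ref{diagonal}. The $\gamma$-standard
monomials span $A_\gamma$ by Proposition \ref{span}, since the other standard
monomials lie in $P_\gamma$. By Lemmas \ref{stair}, \ref{diagonal} and
\ref{tableaux}, their images in $R_\gamma$ are nonzero, and their leading
exponents run through $S_\gamma$ without repetition. So these images are
linearly independent, and every nonzero linear combination of them has its
leading exponent in $S_\gamma$.\qed

\begin{subcorollary} -- \label{main}
For every $\gamma\in\Pi_{m,n}$, the algebra $\Oq(G_{m,n}(\k))_\gamma$ is a
noetherian domain and a maximal order in its division ring of fractions.
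\end{subcorollary}

\proof It is a subalgebra of the domain $R_\gamma$, and $v(A_\gamma)$ is a cone
contained in $\N^{m\times n}$. Apply Proposition \ref{criterion}.\qed

\subsection{The AS-Cohen-Macaulay and AS-Gorenstein conditions.}

Let $A$ be a noetherian connected graded algebra, with $\m=A_{\ge1}$ and local
cohomology functors $H^i_\m$. It is {\em AS-Cohen-Macaulay} if its left and
right local cohomology vanish outside a single common degree $i$. It is
{\em AS-Gorenstein} if it has the same finite injective dimension $d$ on both
sides, and ${\rm Ext}^i_A(\k,A)$ is, on both sides, zero for $i\ne d$ and the
same shift of $\k$ for $i=d$. It has {\em enough normal elements} if $A/P$
contains a nonzero homogeneous normal element of positive degree for every
graded prime $P\ne\m$. We quote two general facts about algebras with enough
normal elements.\\

\noindent
(AZ) Such an algebra satisfies the condition $\chi$. Consequently, for every
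$i$ and every finitely generated graded module $M$, the graded space
$H^i_\m(M)$ vanishes in large degrees. See [AZ; Corollaries 8.12 and 3.6].\\

\noindent
(JZ) If such an algebra is an AS-Cohen-Macaulay domain with rational Hilbert
series $H(z)$, then it is AS-Gorenstein if and only if
$H(z^{-1})=\pm z^pH(z)$ for some $p\in\Z$. See [JZ; Theorem 6.2].\\

For $T\subseteq\Pi_{m,n}$, put $P_T=\bigcap_{\tau\in T}P_\tau$, with
$P_\emptyset=G_{\ge1}$. Theorem \ref{embedding} for $\gamma=\{1,\dots,m\}$
shows that the standard monomials are a basis of $G$. The same theorem then
shows that $P_T$ is spanned by the standard monomials of positive degree whose
first factor is not $\ge\tau$ for any $\tau\in T$. In particular,
\[
P_T+P_\sigma=P_{T\vee\sigma},\qquad\mbox{where }
T\vee\sigma=\{\tau\vee\sigma\mid\tau\in T\}
\]
and $\vee$ is the entrywise maximum. Let $\tau^+$ be the set of upper
neighbours of $\tau$; these are the index sets obtained by adding $1$ to one
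entry of $\tau$.

\begin{sublemma} -- \label{normal-elt}
(i) The image $\overline\tau$ of $[\tau]$ in $A_\tau$ is a nonzero normal
element, and $A_\tau/\langle\overline\tau\rangle=G/P_{\tau^+}$.\\
(ii) The algebra $A_\gamma$ has enough normal elements.
\end{sublemma}

\proof (i) Multiplying the $\tau$-standard monomials on the left by $[\tau]$
gives exactly the standard monomials with first factor $[\tau]$. Hence
$P_\tau+[\tau]G=P_{\tau^+}$. So $\overline\tau A_\tau$ is a two-sided ideal,
and it contains $A_\tau\overline\tau$. As $A_\tau$ is a domain, these two
spaces have the same dimension in each degree, so they are equal.

(ii) Let $P\ne G_{\ge1}$ be a graded prime of $G$ containing $P_\gamma$, and
take $\tau$ maximal with $P_\tau\subseteq P$. The ideal $P_{\tau^+}$ either
equals $G_{\ge1}$ or contains the product of the $P_\sigma$ with
$\sigma\in\tau^+$. In neither case does it lie in $P$. By (i), the image of
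$[\tau]$ in $G/P$ is nonzero and normal.\qed

The next proof is the induction of [DEP], which was carried over to the quantum
setting in [LenRi(1)].

\begin{subtheorem} -- \label{CM}
The algebra $\Oq(G_{m,n}(\k))_\gamma$ is AS-Cohen-Macaulay.
\end{subtheorem}

\proof We work with left $A_\gamma$-modules; the argument on the right is
identical. Say that $M$ is {\em concentrated in $d$} if $H^i_\m(M)=0$ for
$i\ne d$. Put $r(\tau)=1+\sum_i(n-m+i-\tau_i)$. We prove by descending
induction on $\tau\ge\gamma$ that $G/P_T$ is concentrated in $r(\tau)-1$ for
each nonempty $T\subseteq\tau^+$, and that $A_\tau$ is concentrated in
$r(\tau)$.

For the first claim we use induction on $|T|$. The case $|T|=1$ is the second
claim for an upper neighbour of $\tau$. Otherwise write $T=T'\sqcup\{\sigma\}$
and consider the exact sequence
\[
0\longrightarrow G/P_T\longrightarrow G/P_{T'}\oplus A_\sigma\longrightarrow
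G/P_{T'\vee\sigma}\longrightarrow0 .
\]
The middle term is concentrated in $r(\tau)-1$. The last is concentrated in
$r(\tau)-2$, because $T'\vee\sigma\subseteq\sigma^+$. The long exact sequence
of local cohomology proves the claim.

In particular, $G/P_{\tau^+}$ is concentrated in $r(\tau)-1$. This also holds
when $\tau^+$ is empty, for then the module is $\k$ and $r(\tau)=1$. By Lemma
\ref{normal-elt}, right multiplication by $\overline\tau$ gives an exact
sequence
\[
0\longrightarrow A_\tau(-1)\longrightarrow A_\tau\longrightarrow
G/P_{\tau^+}\longrightarrow0 .
\]
For $i\ne r(\tau)$, it yields injections
$H^i_\m(A_\tau)_{j-1}\to H^i_\m(A_\tau)_j$ for all $j$. These spaces vanish for
large $j$ by (AZ), and hence for all $j$.\qed

Split $\gamma$ into maximal blocks $\beta_0<\dots<\beta_s$ of consecutive
integers, and let $\chi_{i-1}$ be the set of integers lying strictly between
$\beta_{i-1}$ and $\beta_i$. Let $t=s$ if $\gamma_m<n$, and $t=s-1$ if
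$\gamma_m=n$. The count in the following proof goes back to Stanley, see
[St; \S 3.15] and [H].

\begin{subtheorem} -- \label{Gor}
The algebra $\Oq(G_{m,n}(\k))_\gamma$ is AS-Gorenstein if and only if
$|\chi_{i-1}|=|\beta_i|$ for $1\le i\le t$.
\end{subtheorem}

\proof Let $Y$ be the Young diagram with row lengths
$\lambda_i=n-m+i-\gamma_i$, its boxes $(i,j)$ being ordered componentwise. If
$Y$ is empty, then $A_\gamma$ is a polynomial ring in one variable and the
condition is vacuous. Assume that $Y$ is nonempty.

The same formula matches the index sets $I\ge\gamma$ with the subdiagrams of
$Y$. A sequence $\gamma\le I_1\le\dots\le I_d$ is determined by counting, for
each box, the subdiagrams which omit it. So $\dim(A_\gamma)_d=|E_d|$, where
$E_d$ is the set of order-preserving maps $Y\to\{0,\dots,d\}$. Let $E^\circ_d$
be the set of strictly order-preserving maps $Y\to\{1,\dots,d-1\}$. Stanley's
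reciprocity theorem for order polynomials [St; \S\S 3.15 and 4.2] says that
$H(z)=\sum|E_d|z^d$ is rational and that
$H(z^{-1})=\pm\sum_{d\ge1}|E_d^\circ|z^d$.

Put $h(i,j)=i+j-1$ and $L=1+\max_Yh$. Then $h\in E^\circ_L$, while $E^\circ_d$
is empty for $d<L$. By (JZ), therefore, $A_\gamma$ is AS-Gorenstein if and only
if $|E^\circ_{d+L}|=|E_d|$ for all $d\ge0$. Now $h$ increases by exactly $1$
along each covering relation. So, if $h=L-1$ at every maximal box, then
$f\mapsto f+h$ is a bijection $E_d\to E^\circ_{d+L}$. If instead $h<L-1$ at
some maximal box, adding $1$ at that box gives a second element of $E^\circ_L$,
whereas $|E_0|=1$. Thus $A_\gamma$ is AS-Gorenstein exactly when $h$ is
constant on the maximal boxes.

These boxes are the $(k,\lambda_k)$ for which $\gamma_k$ ends one of the blocks
$\beta_0,\dots,\beta_t$, and there $h=n-m-1+2k-\gamma_k$. From the end of
$\beta_{i-1}$ to the end of $\beta_i$, this number changes by
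$2|\beta_i|-(|\chi_{i-1}|+|\beta_i|)=|\beta_i|-|\chi_{i-1}|$.\qed

\section{Application to quantum determinantal rings.}\label{sec-det}

Let $\Delta_{m,n}$ be the set of pairs $(I,J)$ indexing the nonempty minors of
$R$. It is ordered as follows: $(I,J)\le(K,L)$ if $|I|\ge|K|$, and $i_s\le k_s$
and $j_s\le l_s$ for all $s\le|K|$.

\begin{definition} --
For $\delta\in\Delta_{m,n}$, the generalised quantum determinantal ring
$B_\delta$ is the quotient of $R$ by the ideal generated by the minors $[I|J]$
with $(I,J)\not\ge\delta$.
\end{definition}

Let $\I_t$ be the ideal of $R$ generated by the $t\times t$ minors. It contains
all larger minors, by Laplace expansion. So $R/\I_t=B_\delta$ for
$\delta=(\{1,\dots,t-1\},\{1,\dots,t-1\})$ when $2\le t\le m$, and
$R/\I_1=\k$.

As in [LenRi(2)], we pass to the grassmannian by the dehomogenisation theorem
of [KLR], in the form given in [LenRi(1); \S 3.5]. Let $M=\{n+1,\dots,n+m\}$ be
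the largest element of $\Pi_{m,m+n}$. The theorem states that $[M]$ is normal
in $\Oq(G_{m,m+n}(\k))$, and that there are an isomorphism of posets
$\kappa:\Delta_{m,n}\to\Pi_{m,m+n}\setminus\{M\}$ and an isomorphism of
algebras
\[
R[y,y^{-1};\phi]\longrightarrow\Oq(G_{m,m+n}(\k))[[M]^{-1}],\qquad
[I|J]\mapsto[\kappa(I,J)][M]^{-1},\quad y\mapsto[M].
\]
Here the automorphism $\phi$ multiplies all the $X_{ij}$ by the same scalar.

\begin{theorem} -- \label{det}
For every $\delta\in\Delta_{m,n}$, the ring $B_\delta$ is a normal domain. In
particular, so is $\Oq(M_{m,n}(\k))/\I_t$ for $1\le t\le m$.
\end{theorem}

\proof Put $\gamma=\kappa(\delta)$, and let $\mu\ne0$ be the image of $[M]$ in
$A_\gamma=\Oq(G_{m,m+n}(\k))_\gamma$. The isomorphism above matches the ideal
generated by the minors $\not\ge\delta$ with the ideal generated by the minors
$\not\ge\gamma$. So it induces an isomorphism
$B_\delta[y,y^{-1};\phi]\cong A_\gamma[\mu^{-1}]$, which is graded if
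$B_\delta$ is placed in degree zero and $y$ in degree one. Hence
\[
B_\delta\cong\bigcup_{d\ge0}(A_\gamma)_d\,\mu^{-d}.
\]
This is a subalgebra of the division ring of fractions of $A_\gamma$. It is
therefore a domain, and it inherits the leading term map $v$.

By Theorem \ref{embedding}, $v(B_\delta)$ consists of the sums of matrices
$D(I)-D(M)$ with $I\ge\gamma$ that arise from $\gamma$-standard monomials.
These are lexicographically nonnegative, since $I\le M$. Equivalently,
$v(B_\delta)$ is the set of integer matrices $b$ with zero row sums such that
$b+d\,D(M)\in S_\gamma$ for all large $d$. Let the forms $f_i$ define
$S_\gamma$, so that $f_i(D(M))\ge0$. The last condition then says that
$f_i(b)\ge0$ for those $i$ with $f_i(D(M))=0$. Thus $v(B_\delta)$ is a cone,
and Proposition \ref{criterion} applies.\qed

\begin{remark} -- \rm
(i) For general $\delta$, the maximal order property was raised as a question
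at the end of [LenRi(2)]. It was first proved in [LenRi(3)], by describing a
localisation of $B_\delta$ in terms of Ore extensions.\\
(ii) The proof of Corollary \ref{main} also covers the quantum Richardson
varieties of [RZ(1)], which are the quotients of $G$ by the minors outside an
interval $\gamma\le I\le\gamma'$. One sets to zero, in addition, the $X_{ij}$
with $j>\gamma'_i$. In Lemma \ref{stair}, the letter $X_{il}$ does for this
second staircase what $X_{kj}$ does for the first, and Lemma \ref{diagonal}
extends symmetrically. The cone acquires the equations $a_{ij}=0$ for
$j>\gamma'_i$.
\end{remark}

\section*{References.}

\noindent
{\bf [AZ]} M. Artin and J.J. Zhang. {\em Noncommutative projective schemes.}
Adv. Math. 109 (1994), 228--287.\newline
{\bf [BV]} W. Bruns and U. Vetter. Determinantal rings. Lecture Notes in
Mathematics, 1327. Springer, 1988.\newline
{\bf [CHV]} A. Conca, J. Herzog and G. Valla. {\em Sagbi bases with
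applications to blow-up algebras.} J. Reine Angew. Math. 474 (1996),
113--138.\newline
{\bf [DEP]} C. De Concini, D. Eisenbud and C. Procesi. Hodge algebras.
Ast\'erisque 91 (1982).\newline
{\bf [H]} T. Hibi. {\em Distributive lattices, affine semigroup rings and
algebras with straightening laws.} Adv. Stud. Pure Math. 11 (1987),
93--109.\newline
{\bf [HLY]} S. Huang, T.T.Q. L\^e and M. Yakimov. {\em Root of unity quantum
cluster algebras and Cayley-Hamilton algebras.} arXiv:2107.11926.\newline
{\bf [JZ]} P. J\o rgensen and J.J. Zhang. {\em Gourmet's guide to
Gorensteinness.} Adv. Math. 151 (2000), 313--345.\newline
{\bf [KLR]} A. Kelly, T.H. Lenagan and L. Rigal. {\em Ring theoretic properties
of quantum grassmannians.} J. Algebra Appl. 3 (2004), 9--30.\newline
{\bf [LakRe]} V. Lakshmibai and N. Reshetikhin. {\em Quantum deformations of
$SL_n/B$ and its Schubert varieties.} Special functions (Okayama, 1990),
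149--168. Springer, 1991.\newline
{\bf [LenRi(1)]} T.H. Lenagan and L. Rigal. {\em Quantum graded algebras with a
straightening law and the AS-Cohen-Macaulay property for quantum determinantal
rings and quantum grassmannians.} J. Algebra 301 (2006), 670--702.\newline
{\bf [LenRi(2)]} T.H. Lenagan and L. Rigal. {\em Quantum analogues of Schubert
varieties in the grassmannian.} arXiv:math/0610794.\newline
{\bf [LenRi(3)]} T.H. Lenagan and L. Rigal. {\em Generalised quantum
determinantal rings are maximal orders.} arXiv:2002.10293.\newline
{\bf [MS]} E. Miller and B. Sturmfels. Combinatorial commutative algebra.
Graduate Texts in Mathematics, 227. Springer, 2005.\newline
{\bf [PW]} B. Parshall and J. Wang. Quantum linear groups. Mem. Amer. Math.
Soc. 89 (1991), no. 439.\newline
{\bf [RZ(1)]} L. Rigal and P. Zadunaisky. {\em Quantum analogues of Richardson
varieties in the grassmannian and their toric degeneration.}
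arXiv:1107.1396.\newline
{\bf [RZ(2)]} L. Rigal and P. Zadunaisky. {\em Twisted semigroup algebras.}
arXiv:1406.2985.\newline
{\bf [RZ(3)]} L. Rigal and P. Zadunaisky. {\em Quantum toric degeneration of
quantum flag and Schubert varieties.} arXiv:1902.07675.\newline
{\bf [SS]} F. Sottile and B. Sturmfels. {\em A sagbi basis for the quantum
Grassmannian.} arXiv:math/9908016. (The rings studied there are
commutative.)\newline
{\bf [St]} R.P. Stanley. Enumerative combinatorics, Volume 1. Second edition.
Cambridge University Press, 2012.\newline
{\bf [TT]} E. Taft and J. Towber. {\em Quantum deformation of flag schemes and
Grassmann schemes. I.} J. Algebra 142 (1991), 1--36.\newline
{\bf [VV]} M. Van den Bergh and F. Van Oystaeyen. {\em Lifting maximal orders.}
Comm. Algebra 17 (1989), 341--349.

\end{document}
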